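\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dv}{\operatorname{div}}

\title[Two fractional perimeters in high dimensions]{The Isoperimetric Inequality between Two Fractional Perimeters in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
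\keywords{fractional perimeter, isoperimetric deficit, best constant, fractional Sobolev inequality}
\subjclass[2020]{49Q20, 46E35, 35R11}

\begin{document}

\begin{abstract}
A conjecture originating in work of Di Castro, Novaga, Ruffini and Valdinoci states that, for $0<s<t<1$, balls maximize the fractional $s$-perimeter among subsets of $\R^n$ of given $t$-perimeter. This paper determines the best constant in this problem asymptotically. Our main result is that the conjectured inequality holds up to the factor $(65n)^{3/n}=1+O(\log n/n)$, for all measurable sets of finite volume and uniformly in $s$ and $t$. As applications, we obtain the asymptotically best constant in the critical embeddings of $W^{t,1}(\R^n)$ into fractional Sobolev spaces, and we prove the conjectured inequality with no loss, in high dimensions, for every set whose isoperimetric deficit exceeds a power of $\log n$ divided by $n$. Sets of smaller deficit are not covered. The proof transplants the problem, along a bounded vector field of constant divergence, to a two-dimensional model that can be solved exactly.
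\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Fractional perimeters describe interfaces in the presence of long-range interactions, and they have been studied intensively since the work of Caffarelli, Roquejoffre and Savin on nonlocal minimal surfaces \cite{CRS}. For $\sigma\in(0,1)$ and a measurable set $E\subset\R^n$, the $\sigma$-perimeter is
\[
P_\sigma(E):=\int_E\int_{\R^n\setminus E}\frac{dy\,dx}{|x-y|^{n+\sigma}} .
\]
Suitably normalized, these functionals interpolate between volume and classical perimeter. Each of them is minimized by balls at fixed volume \cite{AL,FS}. Thus, if $0<|E|<\infty$ and $B_E$ is a ball with $|B_E|=|E|$, the \emph{isoperimetric deficit}
\[
\delta_\sigma(E):=\frac{P_\sigma(E)}{P_\sigma(B_E)}-1
\]
is nonnegative.

It is natural to ask for the sharp inequality between two members of this family. For $0<s<t<1$, Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} proved that the scale-invariant ratio
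\[
\mathcal F(E):=\frac{P_t(E)^{1/(n-t)}}{P_s(E)^{1/(n-s)}}
\]
has a minimizer, and that $\delta_s(E)\le C(n,s,t)\,\delta_t(E)$. The conjecture that grew out of their paper is that balls are the minimizers, that is,
\begin{equation}\label{eq:conj}
\frac{P_s(E)}{P_s(B_1)}\le\left(\frac{P_t(E)}{P_t(B_1)}\right)^{\frac{n-s}{n-t}} ,
\end{equation}
where $B_R$ is the ball of radius $R$; see \cite{ACMM,FI} and the introduction of \cite{FLZ}. Symmetrization lowers both sides of \eqref{eq:conj}, so it cannot be applied directly.

The limiting case $t=1$, in which $P_t$ is replaced by the classical perimeter, is a problem of Maz'ya. It was recently solved in the plane \cite{FI,LYYYZ}, in dimension three \cite{FLZ}, and then in every dimension \cite{FILYYYZ}. For $t<1$, the closest result we know is due to Alberti, Cozzi, Massaccesi and Mirmina \cite{ACMM}, who showed that the ball is a local minimizer of $\mathcal F$ among nearly spherical sets.

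Here we treat arbitrary sets and all orders $0<s<t<1$. We will show in Theorem~\ref{th:main} that
\begin{equation}\label{eq:intro}
\frac{P_s(E)}{P_s(B_E)}\le (65n)^{3/n}\,\frac{P_t(E)}{P_t(B_E)} .
\end{equation}
In particular, \eqref{eq:conj} holds up to a factor that does not depend on $s$ or $t$ and tends to $1$ as $n\to\infty$. This identifies the asymptotically best constant, and it gives
\[
1-C\,\frac{\log n}{n^2}\le\frac{\min\mathcal F}{\mathcal F(B_1)}\le1
\]
with an absolute constant $C$. From \eqref{eq:intro} we deduce in Theorem~\ref{th:exact} that \eqref{eq:conj} itself holds for large $n$ whenever $\delta_s(E)\ge(K\log n)^K/n$, where $K=K(s,t)$. For comparison, two equal balls far from each other have deficit about $(s\log2)/n$. We do not prove \eqref{eq:conj} below this threshold, so the conjecture in its full form is not settled here.

The proof has three parts. In Section~\ref{s:dir} we write $P_s$ as an average of one-directional functionals, and we pair each of them with a suitable anisotropic $t$-perimeter. In Section~\ref{s:model} we prove the sharp inequality between these two functionals in a model where the $n-1$ transversal variables are replaced by one variable with an exponential weight. In Section~\ref{s:flow} we transplant the Euclidean problem to the model. The results are put together in Section~\ref{s:main}.

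Several of the tools are classical. The triangle inequality for translates of a set is used to compare different scales in \cite{BBM} and, in Gaussian space, in \cite{KO}. Bounded vector fields with prescribed divergence appear as the dual objects to isoperimetric inequalities in Strang's continuous max-flow min-cut theorem \cite{Strang}, and their decomposition into flow lines is in the spirit of Smirnov \cite{Smirnov}. Our cut-off estimate follows Agmon's method \cite{Agmon}.

\section{Fractional perimeters along a direction}\label{s:dir}

Throughout the paper $n\ge2$, $m:=n-1$ and $0<s<t<1$. We write $\omega_k$ for the volume of the unit ball of $\R^k$, and $\zeta$ for a real standard Gaussian variable.

For a set $E$ of finite measure in a Euclidean space, let
\[
D_E(z):=|E\setminus(E+z)|=\tfrac12|E\sd(E+z)| .
\]
This function is even, continuous, subadditive and bounded by $|E|$. Given $e\in\Sph^{n-1}$, we identify $\R^n$ with $e^\perp\times\R=\R^m\times\R$, and we denote by $E_x\subset\R$ the section of $E\subset\R^n$ over $x\in\R^m$. For $A\subset\R$ we set
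\[
N_\sigma(A):=\int_0^\infty\frac{D_A(a)}{a^{1+\sigma}}\,da,\qquad
N_\sigma(E;e):=\int_{\R^m}N_\sigma(E_x)\,dx=\int_0^\infty\frac{D_E(ae)}{a^{1+\sigma}}\,da .
\]
By polar coordinates, the average of $N_\sigma(E;e)$ over $e\in\Sph^{n-1}$ is
\[
\bar P_\sigma(E):=\frac{P_\sigma(E)}{n\omega_n}.
\]
The natural normalizing constants turn out to be
\begin{equation}\label{eq:gamma}
\gamma_\sigma:=\frac{\E|2\zeta|^{-\sigma}}{\sigma}
=\frac{2^{1-3\sigma/2}\,\Gamma(\frac{3-\sigma}2)}{\sqrt\pi\,\sigma(1-\sigma)} .
\end{equation}
Since $\Gamma'/\Gamma>-1$ on $[1,\infty)$, the function $\sigma(1-\sigma)\gamma_\sigma$ is decreasing on $(0,1)$. An interval of length $\ell$ has $N_\sigma=\ell^{1-\sigma}/(\sigma(1-\sigma))$. Integrating this over the sections of a ball gives
\begin{equation}\label{eq:ball}
\frac{\bar P_\sigma(B_R)}{\gamma_\sigma}=\frac{2^{\sigma/2}\pi^{n/2}R^{n-\sigma}}{\Gamma(\frac{n+2-\sigma}2)} .
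\end{equation}

We now introduce the functional that will be compared with $N_s(E;e)$. For $p,q>0$ let
\[
J(p,q):=c_{s,t}\,p^{s-1}q^{t-s-1}(p^2+q^2)^{-t}.
\]
In the coordinates $p=r\cos\theta$, $q=r\sin\theta$ we have
\begin{equation}\label{eq:polar}
J\,dp\,dq=r^{-1-t}\,dr\;b(\theta)\,d\theta,\qquad b(\theta):=c_{s,t}\cos^{s-1}\theta\,\sin^{t-s-1}\theta ,
\end{equation}
and we fix $c_{s,t}$ so that $b$ is a probability density on $(0,\pi/2)$. Integrals in $p$ and $q$ are over $(0,\infty)$ unless stated otherwise. As $0<s<2t$,
\begin{equation}\label{eq:marg}
\int J(p,q)\,dp=C(s,t)\,q^{-1-t}<\infty .
\end{equation}
For $A,A'\subset\R$ of finite measure we put
\[
d(A,A';p):=\tfrac12\big(|A\sd(A'+p)|+|A\sd(A'-p)|\big).
\]

\begin{definition}\label{def:J}
Let $(X,\mathfrak m)$ be a $\sigma$-finite measure space with a symmetric conservative Markov semigroup $T_\tau=e^{-\tau L}$. Let $T_\tau(dx,dx')$ be the corresponding symmetric measure on $X\times X$, whose marginals equal $\mathfrak m$. For a set $A\subset X\times\R$ of finite measure, with sections $A_x\subset\R$, we define
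\begin{align*}
\J(A)&:=\frac12\iint J(p,q)\iint d(A_x,A_{x'};p)\,T_{q^2}(dx,dx')\,dp\,dq,\\
\mathbf D_A(a)&:=\int_X D_{A_x}(a)\,d\mathfrak m(x).
\end{align*}
If $X=e^\perp$ with Lebesgue measure and $L=-\frac1{2m}\Delta$, we write $\J(E;e)$ for $\J(E)$.
\end{definition}

\begin{lemma}\label{la:average}
The average of $\J(E;e)$ over $e\in\Sph^{n-1}$ is at most $\bar P_t(E)$.
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $e^\perp$. By the symmetry of $T_{q^2}$,
\begin{equation}\label{eq:Jeucl}
\J(E;e)=\iint J(p,q)\,\E\,D_E\big(pe+qZ/\sqrt m\big)\,dp\,dq .
\end{equation}
If $e$ is uniformly distributed, the law of $pe+qZ/\sqrt m$ is rotation invariant. Its length is $r\varrho$, where $\varrho^2=\cos^2\theta+\sin^2\theta\,|Z|^2/m$. By \eqref{eq:polar}, the average of \eqref{eq:Jeucl} is $\bar P_t(E)\int\E[\varrho^t]\,b(\theta)\,d\theta$. Finally, $\E[\varrho^t]\le(\E\varrho^2)^{t/2}=1$.
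\end{proof}

Next we express $\J$ through the quadratic forms
\begin{equation}\label{eq:Q}
Q_\mu(F):=\Big\langle F,\frac{\mu L}{\mu+L}F\Big\rangle
=\min_W\Big\{\|L^{1/2}W\|^2+\mu\|W-F\|^2\Big\},\qquad\mu>0,
\end{equation}
on $L^2(X,\mathfrak m)$. The minimum is attained at $W=\mu(\mu+L)^{-1}F$. The advantage of these forms is that they can be bounded from above by choosing a competitor $W$.

\begin{lemma}\label{la:resolvent}
There are nonnegative measures $\lambda_\xi$ on $(0,\infty)$, depending only on $s$, $t$ and $\xi\in\R$, with the following property. In the setting of Definition~\ref{def:J}, let $F_\xi(x)$ be the unitary Fourier transform of $\chi_{A_x}$ at $\xi$. Then
\[
\J(A)=\iint J(p,q)\,\mathbf D_A(p)\,dp\,dq+\int_\R\int_0^\infty Q_\mu(F_\xi)\,d\lambda_\xi(\mu)\,d\xi .
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\[
d(A_x,A_{x'};p)=D_{A_x}(p)+D_{A_{x'}}(p)+\int_\R\cos(p\xi)\,|F_\xi(x)-F_\xi(x')|^2\,d\xi .
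\]
For fixed $q$ we integrate this against $\frac12J(p,q)\,dp\,T_{q^2}(dx,dx')$, which is allowed by \eqref{eq:marg}. The first two terms give $\int J\,\mathbf D_A\,dp$. The last one gives
\[
\int_\R q^{-1-t}\phi(q\xi)\,\langle F_\xi,(1-T_{q^2})F_\xi\rangle\,d\xi,\qquad
\phi(y):=\int J(p,1)\cos(py)\,dp .
\]
Both $p^{s-1}$ and $(1+p^2)^{-t}$ are positive mixtures of the Gaussians $e^{-up^2}$, $u>0$. Hence the same is true of their product, which is integrable, and of its cosine transform $\phi$. Therefore $\frac12\tau^{-1-t/2}\phi(\sqrt\tau\,\xi)$ is a product of two positive mixtures of the exponentials $e^{-\mu\tau}$, and it vanishes as $\tau\to\infty$. So it can be written as $\int_{(0,\infty)} e^{-\mu\tau}\mu^2\,d\lambda_\xi(\mu)$ with $\lambda_\xi\ge0$. All terms are now nonnegative. We integrate in $q$, substitute $\tau=q^2$, and use
\[
\mu^2\int_0^\infty e^{-\mu\tau}\langle F,(1-T_\tau)F\rangle\,d\tau=Q_\mu(F).\qedhere
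\]
\end{proof}

A set of small volume may have a large projection onto $e^\perp$. The following lemma lets us discard its short sections.

\begin{lemma}\label{la:trunc}
Let $E\subset\R^m\times\R$ be compact and let $\eta>0$. For $u\in(0,1)$ set
\[
\Omega_u:=\{x\in\R^m:\ |E_x|\ge\eta/u\},\qquad E^u:=E\cap(\Omega_u\times\R).
\]
Then $\Omega_u$ is compact, $|\Omega_u|\le|E|/\eta$, and
\begin{align}
\int_0^1\J(E^u;e)\,du&\le\J(E;e),\label{eq:trunc1}\\
\frac{N_s(E;e)}{\gamma_s}&\le\int_0^1\frac{N_s(E^u;e)}{\gamma_s}\,du+2\eta^{t-s}\,\frac{N_t(E;e)}{\gamma_t}.\label{eq:trunc2}
\end{align}
\end{lemma}

\begin{proof}
The function $x\mapsto|E_x|$ is upper semicontinuous, compactly supported, and has integral $|E|$. This gives the claims on $\Omega_u$.

Regard $u$ as uniformly distributed. A section of length $a$ is kept with probability $k(a):=(1-\eta/a)_+$, where $k(0)=0$. Consider translates $A,A'$ of two sections, with lengths $a\le a'$. After the truncation, the expected measure of their symmetric difference is
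\[
k(a)|A\sd A'|+\big(k(a')-k(a)\big)a' .
\]
Since $k(a')a'-k(a)a\le a'-a\le|A\sd A'|$, the second term is at most $(1-k(a))|A\sd A'|$. So the expectation is at most $|A\sd A'|$. Integrating in $x$, we get $\int_0^1D_{E^u}(z)\,du\le D_E(z)$ for every $z\in\R^n$, and \eqref{eq:trunc1} follows from \eqref{eq:Jeucl}.

By Lemma~\ref{la:1d} and the monotonicity of $\sigma(1-\sigma)\gamma_\sigma$, a section $A$ of length $a$ satisfies $N_s(A)/\gamma_s\le2a^{t-s}N_t(A)/\gamma_t$. Moreover $(1-k(a))a^{t-s}\le\eta^{t-s}$. Integrating over the sections proves \eqref{eq:trunc2}.
\end{proof}

\section{A model problem with an exponential weight}\label{s:model}

Let $(Y,\pi)$ be a $\sigma$-finite measure space, whose points only serve as parameters. In this section we use Definition~\ref{def:J} with
\begin{equation}\label{eq:model}
X=Y\times\R,\qquad d\mathfrak m=d\pi\;e^h\,dh,\qquad L=-\tfrac12(\partial_h^2+\partial_h).
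\end{equation}
Thus $\|L^{1/2}W\|^2=\frac12\int|\partial_hW|^2\,d\mathfrak m$. The semigroup $T_{q^2}$ adds to $h$ the random variable $q\zeta+q^2/2$, whose density at $v\in\R$ is
\begin{equation}\label{eq:rho}
e^{v/2}\rho(q,v),\qquad\text{where}\quad\rho(q,v):=\frac1{\sqrt{2\pi}\,q}\exp\Big(-\frac{v^2}{2q^2}-\frac{q^2}8\Big).
\end{equation}
In this model the two functionals can be compared with no loss.

\begin{theorem}\label{th:model}
In the setting \eqref{eq:model}, let $A\subset X\times\R$ have finite measure. Assume that $\mathbf D_A$ is Lipschitz, and constant for large arguments. Then
\[
\frac1{\gamma_s}\int_0^\infty\frac{\mathbf D_A(a)}{a^{1+s}}\,da\le\frac{\J(A)}{\gamma_t}.
\]
\end{theorem}

\begin{remark}
The model describes the ball $\{|x|^2+y^2<m\}$ for large $m$. With $h=m\log(|x|/\sqrt m)$, the measure $dx$ becomes a multiple of $e^h\,dh$, and the ball converges to the parabolic region $\{h+y^2/2<0\}$. The triangle inequalities below are chosen to be equalities for this region.
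\end{remark}

The proof rests on three lemmas. The first explains the choice of $J$.

\begin{lemma}\label{la:beta}
For every $y\neq0$,
\[
\int_0^{\pi/2}\E\,|y\cos\theta-\zeta\sin\theta|^{-t}\,b(\theta)\,d\theta=\frac{\E|\zeta|^{-t}}{\E|\zeta|^{-s}}\,|y|^{-s}.
\]
\end{lemma}

\begin{proof}
We write $|z|^{-t}=\Gamma(t/2)^{-1}\int_0^\infty u^{t/2-1}e^{-uz^2}\,du$, take the Gaussian expectation, and substitute $u_1=u\cos^2\theta$, $u_2=u\sin^2\theta$. Up to a constant factor, the left-hand side becomes
\[
\int_0^\infty\!\!\int_0^\infty u_1^{\frac s2-1}u_2^{\frac{t-s}2-1}(1+2u_2)^{-\frac12}\exp\Big(-\frac{u_1y^2}{1+2u_2}\Big)\,du_1\,du_2 .
\]
This equals $\Gamma(\frac s2)|y|^{-s}\int_0^\infty u_2^{\frac{t-s}2-1}(1+2u_2)^{\frac{s-1}2}\,du_2$, and the last integral converges because $s<t<1$. So the left-hand side is a constant times $|y|^{-s}$. To find the constant, let $y$ be a standard Gaussian independent of $\zeta$. Then $y\cos\theta-\zeta\sin\theta$ is a standard Gaussian as well, and the claim follows by taking expectations.
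\end{proof}

For $v>0$ we set
\[
j_v(p):=\int J(p,q)\,\rho(q,v)\,dq .
\]
By \eqref{eq:marg}, this function is integrable on $(0,\infty)$.

\begin{lemma}\label{la:monotone}
If $0<p\le p'$ and $pp'=2v$, then $p\,j_v(p)\ge p'j_v(p')$.
\end{lemma}

\begin{proof}
Substitute $p=\sqrt{2v}\,e^{-\alpha}$ and $q=\sqrt{2v}\,e^{\beta}$. Then $p\,j_v(p)=C(s,t,v)\,e^{(t-s)\alpha}I(\alpha)$, where
\[
I(\alpha):=\int_\R e^{-(1+s)\beta}\cosh^{-t}(\alpha+\beta)\,w(\beta)\,d\beta,\qquad w(\beta):=e^{-\frac v2\cosh2\beta}.
\]
Passing from $p$ to $p'$ replaces $\alpha\ge0$ by $-\alpha$. Since $w$ is even,
\[
I(\alpha)-I(-\alpha)=2\int_0^\infty\sinh\big((1+s)\beta\big)\big[\cosh^{-t}(\alpha-\beta)-\cosh^{-t}(\alpha+\beta)\big]w(\beta)\,d\beta\ge0 .
\]
As $t>s$, the claim follows.
\end{proof}

For a function $D$ on $[0,\infty)$ with $D(0)=0$, we denote its odd extension to $\R$ by $D^{\rm o}$.

\begin{lemma}\label{la:twolines}
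For $A,A'\subset\R$ of finite measure and $v>0$,
\[
\int d(A,A';p)\,j_v(p)\,dp\ge\int\Big[D_A^{\rm o}\Big(p+\frac{2v}p\Big)+D_{A'}^{\rm o}\Big(p-\frac{2v}p\Big)\Big]j_v(p)\,dp .
\]
\end{lemma}

\begin{proof}
We abbreviate $d(p)=d(A,A';p)$. Let $0<p\le p'$. Apply the triangle inequality for the symmetric difference along the chain $A$, $A'+p$, $A+p+p'$ and along the chain $A$, $A'+p'$, $A+p+p'$. The average of the two results is
\begin{equation}\label{eq:tri1}
d(p)+d(p')\ge2D_A(p+p').
\end{equation}
The chain $A$, $A'+p$, $A'+p'$, $A+p+p'$ gives
\begin{equation}\label{eq:tri2}
d(p)\ge D_A(p+p')-D_{A'}(p'-p).
\end{equation}
Now let $p'=2v/p$, $\nu:=p\,j_v(p)$ and $\nu':=p'j_v(p')$. We multiply \eqref{eq:tri1} by $\nu'$ and \eqref{eq:tri2} by $\nu-\nu'$, which is nonnegative by Lemma~\ref{la:monotone}. Adding, we find
\[
\nu\,d(p)+\nu'd(p')\ge\nu\big[D_A(p+p')+D^{\rm o}_{A'}(p-p')\big]+\nu'\big[D_A(p+p')+D^{\rm o}_{A'}(p'-p)\big].
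\]
It remains to integrate over $0<p<\sqrt{2v}$ against $dp/p$, a measure that is invariant under $p\mapsto p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Write $D=\mathbf D_A$. We suppress the parameter in $Y$ and denote the sections of $A$ by $A_h$. By symmetry and \eqref{eq:rho},
\[
\J(A)=\int_0^\infty\int_Y\int_\R e^{h+v/2}\int d(A_h,A_{h+v};p)\,j_v(p)\,dp\,dh\,d\pi\,dv .
\]
Fix $\eps>0$. We discard $v\le\eps$, apply Lemma~\ref{la:twolines}, and integrate over $X$. This gives
\begin{equation}\label{eq:lower}
\J(A)\ge\int_\eps^\infty\!\!\int\Big[e^{v/2}D^{\rm o}\Big(p+\frac{2v}p\Big)+e^{-v/2}D^{\rm o}\Big(p-\frac{2v}p\Big)\Big]j_v(p)\,dp\,dv .
\end{equation}
Both terms are absolutely integrable. Indeed, $D$ is bounded, and $e^{v/2}j_v(p)$ has finite integral over $\{v>\eps\}$ by \eqref{eq:marg}, since $\int q^{-1-t}\,\Prob(q\zeta+q^2/2>\eps)\,dq<\infty$.

We have $D^{\rm o}(a)=\int_0^\infty D'(c)\psi_c(a)\,dc$, where $\psi_c(a):=\operatorname{sgn}(a)\chi_{\{|a|>c\}}$ and $D'$ is bounded with compact support. Thus the right-hand side of \eqref{eq:lower} equals $\int_0^\infty D'(c)H_\eps(c)\,dc$, with
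\[
H_\eps(c):=\int_\eps^\infty\!\!\int\Big[e^{v/2}\psi_c\Big(p+\frac{2v}p\Big)+e^{-v/2}\psi_c\Big(p-\frac{2v}p\Big)\Big]j_v(p)\,dp\,dv .
\]
The bracket is nonnegative, because $|p-2v/p|\le p+2v/p$. Hence $H_\eps(c)$ increases as $\eps\downarrow0$. By Tonelli's theorem and \eqref{eq:rho}, its limit is
\begin{align*}
H(c)&=\iint J(p,q)\,\E\,\psi_c\Big(\frac{p^2+q^2+2q\zeta}p\Big)\,dp\,dq\\
&=\iint J(p,q)\,\Prob\big(|cp-2q\zeta|<p^2+q^2\big)\,dp\,dq .
\end{align*}
In the second line we used the symmetry of $\zeta$. By \eqref{eq:polar} and Lemma~\ref{la:beta} with $y=c/2$,
\[
H(c)=\frac1t\int_0^{\pi/2}\E\,|c\cos\theta-2\zeta\sin\theta|^{-t}\,b(\theta)\,d\theta=\frac{\gamma_t}{\gamma_s}\,\frac{c^{-s}}s .
\]
Dominated convergence and an integration by parts now yield
\[
\J(A)\ge\frac{\gamma_t}{\gamma_s}\int_0^\infty D'(c)\,\frac{c^{-s}}s\,dc=\frac{\gamma_t}{\gamma_s}\int_0^\infty\frac{D(a)}{a^{1+s}}\,da .\qedhere
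\]
\end{proof}

\section{Transplantation along a field of constant divergence}\label{s:flow}

We return to $\R^n=\R^m\times\R$, with $e$ the direction of the last factor. Let
\[
V_m:=\omega_m\,m^{m/2}
\]
be the volume of the ball of radius $\sqrt m$ in $\R^m$. The aim of this section is to transfer Theorem~\ref{th:model} to sets whose projection has volume smaller than $V_m$. No assumption is made on the shape of the projection.

\begin{proposition}\label{pr:transplant}
Let $0<\eps\le1/128$, and let $\Omega\subset\R^m$ be compact with $|\Omega|\le\eps V_m/4$. Let $E\subset\Omega\times\R$ be a bounded measurable set such that $a\mapsto D_E(ae)$ is Lipschitz. Then
\[
\frac{N_s(E;e)}{\gamma_s}\le(1+17\sqrt\eps)\,\frac{\J(E;e)}{\gamma_t}.
\]
\end{proposition}

The minimizers in \eqref{eq:Q} do not have compact support. We first show that they can be cut off on a set of controlled volume that is independent of $F$ and $\mu$. We use the Hopf--Dunford--Schwartz maximal inequality for the heat semigroup \cite[Section~VIII.7]{DS}: for $0\le f\in L^1(\R^m)$ and $\eps>0$,
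\begin{equation}\label{eq:HDS}
\Big|\Big\{\sup_{T>0}\frac1T\int_0^Te^{\tau\Delta}f\,d\tau\ge\eps\Big\}\Big|\le\frac2\eps\,\|f\|_{L^1}.
\end{equation}

\begin{lemma}\label{la:cutoff}
Let $0<\eps\le1/128$ and let $\Omega\subset\R^m$ be compact with $|\Omega|>0$. There is a compact set $K\supset\Omega$ with $|K|\le3|\Omega|/\eps$ and the following property. If $\mu>0$ and $F\in L^2(\R^m)$ vanishes outside $\Omega$, then some $\widetilde W\in H^1(\R^m)$ supported in $K$ satisfies
\[
\int|\nabla\widetilde W|^2+\mu|\widetilde W-F|^2\le(1+17\sqrt\eps)\min_{W\in H^1(\R^m)}\int|\nabla W|^2+\mu|W-F|^2 .
\]
\end{lemma}

\begin{proof}
\underline{Step 1: The set $K$.}
Let $g_\mu:=\mu(\mu-\Delta)^{-1}\chi_\Omega$. This function is Lipschitz, lies in $W^{2,2}_{\rm loc}$, and satisfies $0<g_\mu\le1$. Put
\[
K:=\Omega\cup\Big\{\sup_{\mu>0}g_\mu\ge\eps\Big\}.
\]
Each $g_\mu=\int_0^\infty\mu e^{-\mu\tau}e^{\tau\Delta}\chi_\Omega\,d\tau$ is an average of the means in \eqref{eq:HDS}, so $|K|\le3|\Omega|/\eps$. At distance $\ell$ from the origin, the heat kernel and its gradient are bounded by $C_m\ell^{-m}$ and $C_m\ell^{-m-1}$, uniformly in $\tau$. Hence $\sup_\mu g_\mu$ is continuous outside $\Omega$ and tends to zero at infinity. It follows that $K$ is compact.

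\underline{Step 2: A Hardy inequality.}
Fix $\mu$, and write $g=g_\mu$ and $G=\nabla g/g$. Then $\dv G=\mu(1-\chi_\Omega/g)-|G|^2$. Expanding $\int|\nabla\psi-\frac12G\psi|^2\ge0$ and integrating by parts, we obtain
\begin{equation}\label{eq:hardy}
\int|G|^2\psi^2+2\mu\int_\Omega\frac{\psi^2}g\le4\int|\nabla\psi|^2+2\mu\int\psi^2
\end{equation}
for real $\psi\in C_c^\infty(\R^m)$. By Fatou's lemma this extends to $\psi\in H^1(\R^m)$.

\underline{Step 3: The cut-off.}
Treating real and imaginary parts separately, we may assume that $F$ is real. Let $W=\mu(\mu-\Delta)^{-1}F$ be the minimizer and let $Q$ be the minimal value. Since $g\le1$ and $F=0$ outside $\Omega$, \eqref{eq:hardy} implies
\begin{equation}\label{eq:hardyW}
\int|G|^2W^2\le4Q .
\end{equation}
Define the Lipschitz function
\[
\vartheta:=\min\big\{1,\ 2\eps^{1/4}(g^{-1/4}-8^{1/4})_+\big\},\qquad\beta:=2(8\eps)^{1/4}.
\]
It equals $1$ on $\{g\le\eps\}$ and $0$ on $\{g\ge1/8\}$, and it satisfies
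\[
|\nabla\vartheta|\le\tfrac14|G|(\vartheta+\beta),\qquad g\vartheta^2\le\sqrt{2\eps}.
\]
The function $\widetilde W:=(1-\vartheta)W$ is supported in $K$. By the minimality of $W$, its energy equals $Q+Y_0$, where
\[
Y_0:=\int|\nabla(\vartheta W)|^2+\mu\vartheta^2W^2=\int|\nabla\vartheta|^2W^2+\mu\int_\Omega\vartheta^2WF .
\]
The second equality follows by testing $(\mu-\Delta)W=\mu F$ with $\vartheta^2W$. Set $S:=\mu\int_\Omega\vartheta^2W^2/g$. By \eqref{eq:hardy} for $\psi=\vartheta W$ and by \eqref{eq:hardyW},
\[
\int|\nabla\vartheta|^2W^2\le\frac18\int|G|^2(\vartheta^2+\beta^2)W^2\le\frac{Y_0}2-\frac S4+\frac{\beta^2}2Q .
\]
Since $g\le1/8$ wherever $\vartheta\ne0$, Young's inequality gives
\begin{align*}
\mu\int_\Omega\vartheta^2WF&=\mu\int_\Omega\vartheta^2W^2+\mu\int_\Omega\vartheta^2W(F-W)\\
&\le\frac S8+\frac S8+2\mu\int g\vartheta^2(F-W)^2\le\frac S4+2\sqrt{2\eps}\,Q .
\end{align*}
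Adding the two estimates and using $\beta^2=8\sqrt{2\eps}$, we get $Y_0\le12\sqrt{2\eps}\,Q\le17\sqrt\eps\,Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:transplant}]
We may assume that $|\Omega|>0$. Let $K$ be given by Lemma~\ref{la:cutoff}. As $|K|<V_m$, there are bounded open sets with $K\subset U_0\subset\subset U$ and $|U|\le V_m$.

\underline{Step 1: The vector field.}
The sharp Sobolev inequality $\|\varphi\|_{L^{m/(m-1)}}\le m^{-1}\omega_m^{-1/m}\|\nabla\varphi\|_{L^1}$ and H\"older's inequality give
\[
\Big|\int\varphi\Big|\le\frac1m\Big(\frac{|U|}{\omega_m}\Big)^{1/m}\|\nabla\varphi\|_{L^1}\le\frac1{\sqrt m}\|\nabla\varphi\|_{L^1}\qquad\text{for all }\varphi\in C_c^\infty(U).
\]
By the Hahn--Banach theorem, the functional $\nabla\varphi\mapsto-\int\varphi$ is represented by a vector field on $U$ that is bounded by $m^{-1/2}$ and has distributional divergence $1$. We extend it by zero and mollify it at a small scale. The result is a field $\Xi\in C_c^\infty(\R^m;\R^m)$ with
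\[
|\Xi|\le m^{-1/2}\ \text{ in }\R^m,\qquad\dv\Xi=1\ \text{ in }U_0 .
\]

\underline{Step 2: Decomposition into flow lines.}
Let $\Phi_h$ be the flow of $\Xi$. For $x\in U_0$, let $I_x$ be the largest open interval containing $0$ on which $\Phi_h(x)\in U_0$. For $h\in I_x$, the Jacobian of $\Phi_h$ at $x$ is $e^h$. Therefore $|\{x\in U_0:h\in I_x\}|\le e^{-h}|U_0|$, and so
\[
\ell(x):=\int_{I_x}e^h\,dh<\infty\qquad\text{for a.e. }x\in U_0 .
\]
Let $Y=U_0$ and $d\pi=dx/\ell(x)$. If $x'=\Phi_h(x)$ with $h\in I_x$, then $I_{x'}=I_x-h$, $\ell(x)=e^h\ell(x')$ and $dx'=e^h\,dx$. Hence, for every measurable $f\ge0$,
\begin{equation}\label{eq:disint}
\int_Y\int_{I_x}f(\Phi_h(x))\,e^h\,dh\,d\pi(x)=\int_{U_0}\frac{f(x')}{\ell(x')}\int_{\{-h\in I_{x'}\}}e^{-h}\,dh\,dx'=\int_{U_0}f .
\end{equation}
For a function $f$ on $U_0$, set $f^\sharp(x,h):=f(\Phi_h(x))$ if $h\in I_x$, and $f^\sharp(x,h):=0$ otherwise. By \eqref{eq:disint}, the map $f\mapsto f^\sharp$ is an isometry from $L^2(U_0)$ into the space $L^2(X,\mathfrak m)$ of the model \eqref{eq:model}. If $W\in C_c^\infty(U_0)$, then $W^\sharp$ vanishes near the finite endpoints of $I_x$ and is smooth in $h$. Moreover,
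\[
\frac12\int|\partial_hW^\sharp|^2\,d\mathfrak m=\frac12\int|\Xi\cdot\nabla W|^2\le\frac1{2m}\int|\nabla W|^2 .
\]

\underline{Step 3: Conclusion.}
Denote by $Q_\mu$ and $Q_\mu^\sharp$ the forms \eqref{eq:Q} for $-\frac1{2m}\Delta$ and for the model, respectively. If $F\in L^2(\R^m)$ vanishes outside $\Omega$, Step 2 shows that
\[
Q^\sharp_\mu(F^\sharp)\le\inf_{W\in C_c^\infty(U_0)}\int\frac{|\nabla W|^2}{2m}+\mu|W-F|^2\le(1+17\sqrt\eps)\,Q_\mu(F).
\]
The last inequality is Lemma~\ref{la:cutoff} with $2m\mu$ in place of $\mu$, since $H^1$ functions supported in $K$ belong to $H_0^1(U_0)$.

Let $A\subset X\times\R$ have the sections $A_{(x,h)}=E_{\Phi_h(x)}$ for $h\in I_x$, and empty sections otherwise. By \eqref{eq:disint}, it has measure $|E|$, and $\mathbf D_A(a)=D_E(ae)$. This function is Lipschitz and constant for large $a$. The Fourier transforms of the sections of $A$ are the functions $F_\xi^\sharp$, where $F_\xi$ are those of $E$. Applying Lemma~\ref{la:resolvent} to $A$ and to $E$, we obtain
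\[
\J(A)\le(1+17\sqrt\eps)\,\J(E;e).
\]
The proposition now follows from Theorem~\ref{th:model}.
\end{proof}

\section{Comparison of two fractional perimeters}\label{s:main}

\subsection*{The best constant}
We can now prove the inequality announced in the introduction.

\begin{theorem}\label{th:main}
Let $n\ge2$, $0<s<t<1$ and $C_n:=(65n)^{3/n}$. Every measurable set $E\subset\R^n$ with $0<|E|<\infty$ satisfies
\begin{equation}\label{eq:main}
\frac{P_s(E)}{P_s(B_E)}\le C_n\,\frac{P_t(E)}{P_t(B_E)} .
\end{equation}
Consequently,
\begin{equation}\label{eq:main2}
\frac{P_s(E)}{P_s(B_1)}\le C_n\left(\frac{P_t(E)}{P_t(B_1)}\right)^{\frac{n-s}{n-t}} .
\end{equation}
\end{theorem}

\begin{remark}
Balls show that neither inequality holds with a constant less than $1$. Hence the best constants in \eqref{eq:main} and \eqref{eq:main2} are $1+O(\log n/n)$, uniformly in $s$ and $t$. Inequality \eqref{eq:main2} can also be written as $\mathcal F(E)\ge C_n^{-1/(n-s)}\mathcal F(B_1)$.
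\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $P_t(E)<\infty$. By Lemma~\ref{la:approx} and the lower semicontinuity of $P_s$, we may also assume that $E$ is compact with smooth boundary. Choose
\[
\eps:=(17n)^{-2},\qquad\eta:=(2n)^{-1/(t-s)} .
\]
Since \eqref{eq:main} is scale invariant, we can dilate $E$ so that $|E|=\eta\eps V_m/4$.

Fix $e\in\Sph^{n-1}$ and consider the sets $E^u$ of Lemma~\ref{la:trunc}. We have $|\Omega_u|\le\eps V_m/4$. The function $a\mapsto D_{E^u}(ae)$ is subadditive and bounded by $D_E(ae)\le C(E)|a|$, so it is Lipschitz. Thus Proposition~\ref{pr:transplant} applies to each $E^u$. Together with \eqref{eq:trunc1} and \eqref{eq:trunc2}, it gives
\[
\frac{N_s(E;e)}{\gamma_s}\le\Big(1+\frac1n\Big)\frac{\J(E;e)}{\gamma_t}+\frac1n\,\frac{N_t(E;e)}{\gamma_t}.
\]
Averaging over $e$ and using Lemma~\ref{la:average}, we find
\begin{equation}\label{eq:avg}
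\frac{\bar P_s(E)}{\gamma_s}\le\Big(1+\frac2n\Big)\frac{\bar P_t(E)}{\gamma_t}.
\end{equation}

Let $R$ be the radius of $B_E$. By \eqref{eq:ball} and the bound $\Gamma'(x)/\Gamma(x)<\log x$,
\begin{equation}\label{eq:ballratio}
\frac{\bar P_t(B_E)/\gamma_t}{\bar P_s(B_E)/\gamma_s}\le\Big(\frac{\sqrt{n+2}}R\Big)^{t-s}.
\end{equation}
We have $\omega_n/\omega_m\le\sqrt{2\pi/n}$ and $(1+3/m)^{m/2}\le\exp(3/2)$. Therefore
\[
\Big(\frac{\sqrt{n+2}}R\Big)^n=\frac4{\eta\eps}\,\frac{\omega_n}{\omega_m}\,\sqrt{n+2}\,\Big(1+\frac3m\Big)^{m/2}\le\frac{8\sqrt\pi\exp(3/2)}{\eta\eps}\le\frac{64}{\eta\eps}.
\]
It follows that the right-hand side of \eqref{eq:ballratio} is at most $(64\cdot289n^2\cdot2n)^{1/n}$. Since $(1+2/n)^n\le\exp(2)$ and $64\cdot289\cdot2\cdot\exp(2)<65^3$, inequalities \eqref{eq:avg} and \eqref{eq:ballratio} imply \eqref{eq:main}.

Inequality \eqref{eq:main2} is scale invariant as well, so we may take $|E|=|B_1|$. It then follows from \eqref{eq:main}, because $P_t(E)\ge P_t(B_1)$ and $\frac{n-s}{n-t}>1$.
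\end{proof}

The coarea formula turns this into an asymptotically sharp Sobolev inequality.

\begin{corollary}
Let $p=\frac{n-s}{n-t}$. For every real $f\in W^{t,1}(\R^n)$,
\[
\left(\iint\frac{|f(x)-f(y)|^p}{|x-y|^{n+s}}\,dx\,dy\right)^{1/p}\le C_n^{1/p}\,\frac{(2P_s(B_1))^{1/p}}{2P_t(B_1)}\iint\frac{|f(x)-f(y)|}{|x-y|^{n+t}}\,dx\,dy .
\]
For $f=\chi_{B_1}$, equality holds once the factor $C_n^{1/p}$ is removed.
\end{corollary}

\begin{proof}
Let $E_\lambda=\{f>\lambda\}$ for $\lambda>0$ and $E_\lambda=\{f<\lambda\}$ for $\lambda<0$. These sets have finite measure, and
\[
|f(x)-f(y)|=\int_\R|\chi_{E_\lambda}(x)-\chi_{E_\lambda}(y)|\,d\lambda .
\]
By Minkowski's inequality, the left-hand side of the claim is at most $\int(2P_s(E_\lambda))^{1/p}\,d\lambda$. The double integral on the right equals $\int2P_t(E_\lambda)\,d\lambda$. Now apply \eqref{eq:main2} to each $E_\lambda$.
\end{proof}

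\subsection*{The inequality without loss}
Theorem~\ref{th:main} says that $\sigma\mapsto\delta_\sigma(E)$ is almost nondecreasing. This function is also analytic and vanishes at $\sigma=0$, so it cannot be almost constant on $[s,t]$ unless it is small. This observation removes the factor $C_n$ for all sets except those of very small deficit.

\begin{theorem}\label{th:exact}
For $0<s<t<1$ there are constants $K$ and $n_0$, depending only on $s$ and $t$, with the following property. If $n\ge n_0$ and $E\subset\R^n$ satisfies $0<|E|<\infty$, $P_t(E)<\infty$ and
\[
\delta_s(E)\ge\frac{(K\log n)^K}n ,
\]
then $\delta_t(E)>\delta_s(E)$, and \eqref{eq:conj} holds with strict inequality. In particular, for $n\ge n_0$ every minimizer of $\mathcal F$ has $\delta_s<(K\log n)^K/n$.
\end{theorem}

\begin{proof}
In this proof, $C$ denotes constants depending only on $s$ and $t$. We write $\delta_\sigma=\delta_\sigma(E)$, which is finite for $0<\sigma\le t$. Assume that $\delta_t\le\delta_s$ and $\delta_s\ge1/n$. Our goal is an upper bound for $\delta_s$. By scaling we may take $B:=B_E=B_{\sqrt n}$.

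\underline{Step 1: An integral formula for the deficit.}
For $r>0$ let
\[
M(r):=\frac1{|B|\,\omega_nr^n}\int_{|z|<r}\big(|B\cap(B+z)|-|E\cap(E+z)|\big)\,dz .
\]
The Riesz rearrangement inequality \cite[Theorem~3.7]{LL} implies that balls maximize the measure of $\{(x,y)\in E\times E:|x-y|<r\}$ at fixed $|E|$. Hence $M\ge0$. The integrand equals $D_E(z)-D_B(z)$, so Fubini's theorem gives
\[
\frac{\bar P_\sigma(E)-\bar P_\sigma(B)}{|B|}=\frac{n+\sigma}n\int_0^\infty\frac{M(r)}{r^{1+\sigma}}\,dr,\qquad0<\sigma\le t .
\]
By \eqref{eq:gamma} and \eqref{eq:ball}, this reads $\delta_\sigma=\Psi(\sigma)$, where
\[
\Psi(w):=a_n(w)\int_0^\infty\frac{M(r)}{r^{1+w}}\,dr,\qquad
a_n(w):=\frac{n+w}n\cdot\frac{\sqrt\pi\,2^{3w/2}\,w}{\Gamma(\frac{1-w}2)}\cdot\frac{(\frac n2)^{w/2}\,\Gamma(\frac{n+2-w}2)}{\Gamma(\frac{n+2}2)} .
\]
On the rectangle $\mathcal R:=\{w\in\mathbb C:-1<\operatorname{Re}w<t,\ |\operatorname{Im}w|<1\}$ the function $a_n$ is holomorphic, and $a_n(0)=0$. By Stirling's formula, $|a_n|\le C$ on $\mathcal R$ and $a_n(t)\ge1/C$.

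\underline{Step 2: Analytic continuation.}
The set $B\cap(B+z)$ is empty or lies in a ball of radius $(n-|z|^2/4)^{1/2}$. So its volume is at most $|B|\exp(-|z|^2/8)$. Also, $\int|B\cap(B+z)|\,dz=|B|^2$. Dropping the negative term in $M$, and splitting the integral at $|z|=r/2$ for the first bound, we get
\[
M(r)\le2^{-n}+\exp(-r^2/32),\qquad M(r)\le(\sqrt n/r)^n .
\]
Let $r_n:=\sqrt{32\log n}$. Using the first bound for $r\le2\sqrt n$ and the second for $r>2\sqrt n$, we find $\int_{r_n}^\infty M\,dr\le C/n$. Therefore $\Psi$ is holomorphic on $\mathcal R$, with $\Psi(0)=0$ and
\[
|\Psi(w)|\le Cr_n^2\int_0^{r_n}\frac{M(r)}{r^{1+t}}\,dr+\frac Cn\le C\delta_t\log n+\frac Cn\le C\delta_s\log n .
\]

\underline{Step 3: Conclusion.}
For $s<\sigma<t$, Theorem~\ref{th:main} for the pairs $(s,\sigma)$ and $(\sigma,t)$ gives
\[
C_n^{-1}(1+\delta_s)\le1+\delta_\sigma\le C_n(1+\delta_t)\le C_n(1+\delta_s).
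\]
Hence $|\Psi-\delta_s|\le C(1+\delta_s)(\log n)/n$ on the segment $\Sigma:=[s,\frac{s+t}2]$, while $|\Psi-\delta_s|\le C\delta_s\log n$ on $\mathcal R$. Let $\kappa\in(0,1)$ be the harmonic measure of $\Sigma$ in $\mathcal R\setminus\Sigma$ as seen from $0$. It depends only on $s$ and $t$. The maximum principle for the subharmonic function $\log|\Psi-\delta_s|$ yields
\[
\delta_s=|\Psi(0)-\delta_s|\le C\log n\,\Big(\frac{1+\delta_s}n\Big)^{\kappa}\delta_s^{1-\kappa},
\qquad\text{that is,}\qquad
\frac{\delta_s}{1+\delta_s}\le\frac{(C\log n)^{1/\kappa}}n .
\]
For $n\ge n_0$ the right-hand side is at most $1/2$, and then $\delta_s\le2(C\log n)^{1/\kappa}/n$. This proves the first assertion for a suitable $K$.

Finally, $\delta_t>\delta_s\ge0$ implies $(1+\delta_t)^{\frac{n-s}{n-t}}>1+\delta_s$, which is \eqref{eq:conj} with strict inequality. Such a set has $\mathcal F(E)>\mathcal F(B_1)$, so it is not a minimizer.
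\end{proof}

\appendix
\section{Subsets of the line and smooth approximation}

We collect here two elementary facts used above. The first is a quantitative form of the comparison of scales in \cite{BBM}.

\begin{lemma}\label{la:1d}
If $A\subset\R$ has finite measure and $0<s<t<1$, then
\[
s(1-s)N_s(A)\le2|A|^{t-s}\,t(1-t)N_t(A).
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $|A|=1$. Let $\varphi(r):=2r^{-2}\int_0^rD_A$. By Tonelli's theorem,
\[
N_\sigma(A)=\frac{1+\sigma}2\int_0^\infty\varphi(r)\,r^{-\sigma}\,dr .
\]
Integrating $D_A(r)\le D_A(a)+D_A(r-a)$ over $0<a<r$ gives $rD_A(r)\le2\int_0^rD_A$. This means that $\varphi$ is nonincreasing. Since $0\le D_A\le1$ and $\int_0^\infty(1-D_A)=\frac12$, we have $1/r\le\varphi(r)\le2/r$ for $r\ge1$. It follows that
\[
I_\sigma:=(1-\sigma)\int_0^1\varphi(r)\,r^{-\sigma}\,dr=\int_0^1\varphi\big(u^{1/(1-\sigma)}\big)\,du
\]
is at least $1$ and is nondecreasing in $\sigma$. The same two bounds on $\varphi$ give
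\[
\tfrac{1+\sigma}2\big(1+\sigma(I_\sigma-1)\big)\le\sigma(1-\sigma)N_\sigma(A)\le(1+\sigma)\big(1+\sigma(I_\sigma-1)\big).
\]
We conclude by using the upper bound for $\sigma=s$ and the lower bound for $\sigma=t$.
\end{proof}

\begin{lemma}\label{la:approx}
If $E\subset\R^n$ satisfies $|E|+P_t(E)<\infty$, there are compact sets $E_k$ with smooth boundary such that $|E_k\sd E|\to0$ and $\limsup_kP_t(E_k)\le P_t(E)$.
\end{lemma}

\begin{proof}
Cutting off and mollifying $\chi_E$, we obtain $f_k\in C_c^\infty(\R^n;[0,1])$ with $f_k\to\chi_E$ in $W^{t,1}(\R^n)$. By the layer cake formula,
\[
\int_0^1P_t(\{f_k\ge\lambda\})\,d\lambda\to P_t(E),\qquad\int_0^1|\{f_k\ge\lambda\}\sd E|\,d\lambda\to0 .
\]
Along a subsequence, $|\{f_k\ge\lambda\}\sd E|\to0$ for a.e. $\lambda\in(0,1)$. By Sard's theorem, a.e. $\lambda$ is a regular value of every $f_k$. By Fatou's lemma, $\liminf_kP_t(\{f_k\ge\lambda\})\le P_t(E)$ for a set of $\lambda$ of positive measure. Any $\lambda$ with these three properties gives the required sets, after passing to a further subsequence.
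\end{proof}

\end{document}
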